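\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\pX}{\partial X}
\newcommand{\oX}{\overline X}
\newcommand{\lm}{\underline m}
\newcommand{\e}{\epsilon}
\newcommand{\g}{\gamma}
\newcommand{\Sh}{\mathcal O}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Leb}{Leb}

\title[A short proof of the Margulis asymptotics]
{A short proof of the Margulis asymptotics for rank one manifolds without focal points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed rank one manifold without focal points, and let $h$ be the topological entropy of its geodesic flow. Wu proved that the number of free homotopy classes of closed geodesics of length at most $t$ is asymptotic to $e^{ht}/(ht)$. We give a short proof of this theorem. It applies the mixing of the Knieper measure to a continuous function whose integral along every geodesic is known exactly, and it needs neither flow boxes nor a $\pi$-convergence theorem.
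\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed Riemannian manifold, and let $P(t)$ be the set of free homotopy classes represented by a closed geodesic of length at most $t$. In negative curvature, Margulis \cite{Mar} proved that
\begin{equation}\label{e:mar}
\#P(t)\sim \frac{e^{ht}}{ht}\qquad (t\to\infty),
\end{equation}
where $h$ is the topological entropy of the geodesic flow. He used the mixing of the measure of maximal entropy to count the pieces in which a small flow box meets its images. Roblin \cite{Ro} later treated CAT$(-1)$ spaces, with shadows and Patterson--Sullivan measures in place of invariant foliations.

For rank one manifolds of nonpositive curvature, Knieper \cite{Kn1,Kn2} proved that the measure of maximal entropy is unique and obtained \eqref{e:mar} up to a bounded factor. Babillot \cite{Bab} showed that this measure is mixing, and Ricks \cite{Ri} established \eqref{e:mar}. Climenhaga, Knieper and War \cite{CKW} proved \eqref{e:mar} for a class of manifolds without conjugate points that includes all such surfaces of genus at least two.

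For rank one manifolds without focal points, the Knieper measure was constructed by Liu, Wang and Wu \cite{LWW}, who showed that it is the unique measure of maximal entropy. Liu, Liu and Wang \cite{LLW} proved that it is mixing. From these results Wu \cite{Wu1} deduced \eqref{e:mar} by the flow box method of \cite{Ri,CKW}, which is also the method of the later paper \cite{Wu2} on weighted counting. The proof in \cite{Wu1} develops the angle metric and a weak $\pi$-convergence theorem in order to close up orbits. It then uses the equicontinuity of Busemann functions to control the depth at which a box meets a thin slice. Finally it counts geodesics in short windows of length and adds up the windows by a Riemann sum.

We start from the same results on the Knieper measure and dispense with all of these steps. Near one regular vector we build a continuous function $f$ whose integral along any geodesic from $\xi$ to $\eta$ is a prescribed product $a_-(\xi)a_+(\eta)$. Give a deck transformation $\g$, whose axis runs from $\g^-$ to $\g^+$, the weight $a_-(\g^-)a_+(\g^+)$. We add up the weights in two ways.
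\begin{itemize}[leftmargin=2em]
\item Integrate the correlation function of $f$ against $e^{ht}\,dt$. Up to a small error, each $\g$ contributes a fixed multiple of its weight. By mixing, the total weight up to length $T$ is about $(\int f)\,e^{hT}/h$.
\item The total weight of a primitive conjugacy class is the integral of the periodization of $f$ over its closed geodesic. By the uniqueness of the measure of maximal entropy, this is about $(\int f)\,T$ for almost all classes in $P(T)$.
\end{itemize}
Comparing the two answers gives \eqref{e:mar}. The closing lemma that we need is elementary: if $\g$ maps into itself a closed subset of the compactified universal cover that contains an interior point of the compactification, then that set contains $\g^+$.

The tools are classical, and our contribution is their arrangement around the function $f$. The integration against $e^{ht}\,dt$ and the use of shadows come from Roblin \cite{Ro}. His method was carried over to rank one Hadamard spaces by Link \cite{Li} and to Hilbert geometries by Blayac and Zhu \cite{BZ}. In \cite{Ro,BZ} closed geodesics are counted by way of an equidistribution theorem for orbit points, which we do not need. Lemma \ref{l:ballmann} and the contraction argument in Lemma \ref{l:closing} go back to Ballmann \cite[Section III.3]{Bal}. The entropy argument of Lemma \ref{l:bad} is standard and appears in \cite{Kn1,Ri,CKW,Wu1}.

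\subsection{Main results}
Throughout, $M$ is a closed connected $C^\infty$ Riemannian manifold of dimension at least two, and $\phi^t$ is the geodesic flow on its unit tangent bundle $SM$. We write $c_v$ for the geodesic with initial vector $v$. The manifold has \emph{no focal points} if $\frac{d}{dt}\|J(t)\|^2>0$ for all $t>0$ and all nonzero Jacobi fields $J$ with $J(0)=0$. A vector $v$, or the geodesic $c_v$, is \emph{regular} if every parallel Jacobi field along $c_v$ is a multiple of $\dot c_v$. The regular vectors form an open invariant set, and $M$ has \emph{rank one} if this set is not empty. Closed geodesics are oriented and need not be primitive.

\begin{thmm}[Wu \cite{Wu1}]\label{t:A}
If $M$ has rank one and no focal points, then
\[\lim_{t\to\infty} ht\,e^{-ht}\,\#P(t)=1.\]
\end{thmm}

The equidistribution theorem of \cite{Wu1} follows as well, for windows of any width. Let $\Leb_c$ denote arc length measure on the periodic orbit $\dot c$.

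\begin{thmm}\label{t:B}
Let $M$ be as in Theorem \ref{t:A} and fix $r>0$. Let $C(t)$ consist of one closed geodesic from each class in $P(t)\setminus P(t-r)$. Then the measures
\[\frac1{t\,\#C(t)}\sum_{c\in C(t)}\Leb_c\]
converge weak$^*$ to the measure of maximal entropy as $t\to\infty$.
\end{thmm}

Section \ref{s:back} states the results that we quote and constructs $f$. Section \ref{s:closing} proves the closing lemma. The weights are added up in Sections \ref{s:mix} and \ref{s:unfold}, and both theorems are proved in Section \ref{s:end}. As in \cite{CKW}, $x=e^{\pm C}y$ means $e^{-C}y\le x\le e^Cy$, and $x(T)\sim e^{\pm C}y(T)$ means that every limit point of $x(T)/y(T)$ as $T\to\infty$ lies in $[e^{-C},e^C]$.

\section{Geometric and ergodic preliminaries}\label{s:back}

From now on $M$ has rank one and no focal points.

\subsection{The boundary at infinity and axes}
Let $X$ be the universal cover of $M$, $\Gamma$ the deck group, and $\pi\colon SX\to X$ the footpoint map. Let $\pX$ be the set of asymptote classes of rays, and put $v^\pm=c_v(\pm\infty)\in\pX$. With the cone topology, $\oX=X\cup\pX$ is a compact metrizable space on which $\Gamma$ acts by homeomorphisms. We use the following standard facts; see \cite{OS} and \cite[Section 2]{LWW}.
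\begin{enumerate}[label=(G\arabic*),leftmargin=3em]
\item Geodesics of $X$ are minimizing, and two points are joined by a unique segment, which depends continuously on them. If $v\ne w$ in $S_xX$, then $d(c_v(t),c_w(t))$ increases to infinity for $t\ge0$.
\item The map $(v,t)\mapsto c_v(t)$ from $SX\times[-\infty,\infty]$ to $\oX$ is continuous. For each $x\in X$ it restricts to a homeomorphism from $S_xX\times(0,\infty]$ onto $\oX\setminus\{x\}$.
\item (Flat strip theorem.) Two geometrically distinct geodesics with the same endpoints bound a flat strip. Hence a regular geodesic is determined by its endpoints, up to a shift of time.
\end{enumerate}
It follows that
\begin{equation}\label{e:bounded}
x_n\to\xi\in\pX\ \text{ and }\ \sup_n d(x_n,y_n)<\infty\quad\Longrightarrow\quad y_n\to\xi.
\end{equation}
Indeed, by (G1) the rays from a fixed point through $x_n$ and $y_n$ stay a bounded distance apart on longer and longer intervals, so they have the same limit.

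Each $\g\in\Gamma\setminus\{\mathrm{id}\}$ has an \emph{axis}, that is, a geodesic $c$ with $\g c(s)=c(s+|\g|)$ for all $s$, where $|\g|=\min_x d(x,\g x)\ge2\inj(M)$; see \cite[Lemma 2.1]{CS}. The closed geodesics in the free homotopy class given by the conjugacy class $[\g]$ are the projections of the axes of $\g$, traversed for time $|\g|$. Thus $P(t)=\{[\g]:\g\ne\mathrm{id},\ |\g|\le t\}$. By \eqref{e:bounded}, every axis of $\g$ has the endpoints
\[\g^\pm=\lim_{k\to\infty}\g^{\pm k}x\qquad\text{for any }x\in X.\]

The next lemma is Ballmann's in nonpositive curvature \cite[Lemma III.3.1]{Bal}. It was extended to our setting in \cite{Wat,LWW}. We include a proof of the form that we need.

\begin{lemma}\label{l:ballmann}
Let $W\subset SX$ be a neighborhood of a regular vector $v_0$. There are disjoint open neighborhoods $U^\pm$ of $v_0^\pm$ in $\oX$ such that any $x\in U^-$ and $y\in U^+$ are joined by a unique geodesic segment, ray or line $[x,y]$, and $[x,y]$ has a tangent vector in $W$.
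\end{lemma}

\begin{proof}
We may assume that $W$ is compact and consists of regular vectors. Put $p=\pi v_0$, and let $x_n\to v_0^-$ and $y_n\to v_0^+$ with $x_n,y_n\in X$.

Suppose that $d(p,[x_n,y_n])>r>0$ along a subsequence. Move $x_n$ and $y_n$ on their spheres about $p$, turning their directions along shortest arcs to $-v_0$ and $v_0$. At the end the segment passes through $p$, so at some stage its distance from $p$ equals $r$. The endpoints at that stage still converge to $v_0^-$ and $v_0^+$. By (G2), a subsequence of these segments converges to a geodesic from $v_0^-$ to $v_0^+$ at distance $r$ from $p$. This contradicts (G3).

Hence $d(p,[x_n,y_n])\to0$. The tangent vectors of $[x_n,y_n]$ at points nearest to $p$ then converge to $v_0$, since any limit is based at $p$ and points at $v_0^+$. This gives $U^\pm$ for which the claim holds when $x,y\in X$. For general $x,y$, approximation and (G2) give a connecting geodesic with a tangent vector in $W$. It is unique by (G1)--(G3).
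\end{proof}

\subsection{The Knieper measure and entropy}
For $x,y\in X$ and $\xi\in\pX$, let $c$ be the ray from $y$ to $\xi$ and put
\[b_\xi(x,y)=\lim_{t\to\infty}\big(d(x,c(t))-t\big).\]
Then $|b_\xi(x,y)|\le d(x,y)$. If $q$ lies on a geodesic from $\xi$ to $\eta$, then $\beta_p(\xi,\eta)=-b_\xi(q,p)-b_\eta(q,p)$ does not depend on $q$.

\begin{theorem}[\cite{LWW,LLW}]\label{t:knieper}
There are finite Borel measures $(\mu_x)_{x\in X}$ on $\pX$, and a measure $m$ on $SX$ invariant under $\Gamma$ and the flow, with the following properties.
\begin{enumerate}
\item $\g_*\mu_x=\mu_{\g x}$ and $\frac{d\mu_x}{d\mu_y}(\xi)=e^{-hb_\xi(x,y)}$.
\item For every $p\in X$ and every Borel function $u\ge0$ on $SX$,
\[\int u\,dm=\iint\Big(\int_\RR u(\dot c_{\xi\eta}(s))\,ds\Big)e^{h\beta_p(\xi,\eta)}\,d\mu_p(\xi)\,d\mu_p(\eta),\]
where $(\xi,\eta)$ ranges over the pairs joined by a regular geodesic $c_{\xi\eta}$.
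\item The measure $\lm$ induced by $m$ on $SM$ is a probability measure. It is the unique measure of maximal entropy, and it is mixing.
\end{enumerate}
\end{theorem}

Note that $h>0$. Otherwise every invariant probability measure would have maximal entropy, including both the Liouville measure and the measure on a periodic orbit.

We also need the following standard step from Misiurewicz's proof of the variational principle. A set $E\subset SM$ is \emph{$(t,\rho)$-separated} if any two of its points are more than $\rho$ apart, in the Sasaki metric, at some time in $[0,t]$.

\begin{lemma}[{\cite[Proposition 4.3.12]{FH}}]\label{l:mis}
Let $\rho>0$ and $t_k\to\infty$, and let $E_k\subset SM$ be $(t_k,\rho)$-separated sets with $t_k^{-1}\log\#E_k\to\lambda$. Then every weak$^*$ limit point of the measures
\[\frac1{t_k\,\#E_k}\sum_{v\in E_k}\int_0^{t_k}\delta_{\phi^sv}\,ds\]
is invariant and has entropy at least $\lambda$.
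\end{lemma}

\subsection{The test function}
Fix a regular vector $v_0\in\supp m$ and a number $\e\in(0,1)$. Put $p=\pi v_0$ and $\mu=\mu_p$. Choose $\chi\in C_c(SX)$ with $\chi\ge0$ and $\chi(v_0)>0$, supported on regular vectors based in the ball $B(p,\e)$. Let $U^\pm$ be given by Lemma \ref{l:ballmann} for $W=\{\chi>0\}$. In particular,
\begin{equation}\label{e:through}
\text{every geodesic from $U^-$ to $U^+$ is regular and meets $B(p,\e)$.}
\end{equation}
Choose continuous functions $a_\pm\colon\pX\to[0,1]$ with $\supp a_\pm\subset U^\pm$ and $a_\pm(v_0^\pm)=1$. Define
\[f(v)=a_-(v^-)\,a_+(v^+)\,\frac{\chi(v)}{\int_\RR\chi(\phi^sv)\,ds}\quad\text{if }(v^-,v^+)\in U^-\times U^+,\]
and $f(v)=0$ otherwise. The denominator is continuous and positive on the open set where it is used. So $f\in C_c(SX)$, and
\begin{equation}\label{e:key}
\int_\RR f(\phi^sv)\,ds=a_-(v^-)\,a_+(v^+)\qquad\text{for every }v\in SX.
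\end{equation}
The sum $F=\sum_{\g\in\Gamma}f\circ\g$ is a continuous function on $SM$. Put
\[\kappa=\int_{SM} F\,d\lm=\int_{SX} f\,dm,\]
which is positive because $f(v_0)>0$. By \eqref{e:through} we have $|\beta_p|\le2\e$ on $\supp a_-\times\supp a_+$. Hence \eqref{e:key} and Theorem \ref{t:knieper}(2) give
\begin{equation}\label{e:kappa}
\kappa=e^{\pm2h\e}\mu(a_-)\mu(a_+),\qquad\text{where }\mu(a_\pm)=\int a_\pm\,d\mu.
\end{equation}
Finally, define the \emph{weight} of $\g\ne\mathrm{id}$, and the total weight up to length $T$, by
\[A(\g)=a_-(\g^-)\,a_+(\g^+),\qquad N(T)=\sum_{\g\ne\mathrm{id},\ |\g|\le T}A(\g).\]

\section{A closing lemma}\label{s:closing}

Fix a metric on $\oX$ that induces the cone topology. For $y\in X$, the \emph{shadow} $\Sh(y)$ is the closure in $\oX$ of
\[\{c_v(t):\ \pi v\in B(p,1),\ 0\le t\le\infty,\ c_v([0,t])\cap B(y,1)\ne\emptyset\}.\]
It contains $y$.

\begin{lemma}\label{l:shadow}
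$\diam\Sh(y)\to0$ as $d(p,y)\to\infty$.
\end{lemma}

\begin{proof}
Otherwise there are $y_n\to\xi\in\pX$, vectors $v_n\to v$, and times $0\le s_n\le t_n\le\infty$ such that $d(c_{v_n}(s_n),y_n)<1$ while $c_{v_n}(t_n)$ stays away from $\xi$. Since $s_n\to\infty$, both $c_{v_n}(s_n)$ and $c_{v_n}(t_n)$ tend to $v^+$ by (G2). But $v^+=\xi$ by \eqref{e:bounded}, a contradiction.
\end{proof}

Call $\g\in\Gamma$ a \emph{return} if $f(v)f(\g^{-1}\phi^tv)>0$ for some $v\in SX$ and $t\ge0$. Every $\g$ with $A(\g)>0$ is a return. Indeed, by \eqref{e:key} there is a vector $v$ tangent to an axis of $\g$ with $f(v)>0$, and $\g^{-1}\phi^{|\g|}v=v$. Write $d_\g=d(p,\g p)$.

\begin{lemma}[Closing lemma]\label{l:closing}
There is $L>0$ such that every return $\g$ with $d_\g>L$ has the following properties, for both choices of sign.
\begin{enumerate}
\item The shadow $\Sh(\g^{\pm1}p)$ meets $\supp a_\pm$ and is contained in $U^\pm$.
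\item The shadow $\Sh(\g^{\pm1}p)$ contains $\g^{\pm1}U^\pm$ and $\g^\pm$.
\item $|\g|\le d_\g\le|\g|+2\e$.
\item $\g^{-1}$ is not a return.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $f$ is positive at $v$ and at $w=\g^{-1}\phi^tv$, with $t\ge0$. The ray $c_v$ starts in $B(p,\e)$ and meets $B(\g p,\e)$, so $v^+\in\Sh(\g p)\cap\supp a_+$. The ray $c_{-w}$ starts in $B(p,\e)$ and meets $B(\g^{-1}p,\e)$, so $w^-\in\Sh(\g^{-1}p)\cap\supp a_-$. The compact set $\supp a_\pm$ lies in the open set $U^\pm$, so Lemma \ref{l:shadow} gives (1) for large $L$.

(2) By (1), $\g^{-1}p\in U^-$. If $y\in U^+$, then $[\g^{-1}p,y]$ meets $B(p,\e)$ by \eqref{e:through}, and so $[p,\g y]$ meets $B(\g p,\e)$. Thus
\[\g U^+\subset\Sh(\g p)\subset U^+.\]
Since $\g p\in\Sh(\g p)$, induction gives $\g^kp\in\Sh(\g p)$ for all $k\ge1$. Hence $\g^+\in\Sh(\g p)$. The other sign is symmetric.

(3) By (1), (2) and \eqref{e:through}, an axis of $\g$ meets $B(p,\e)$.

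(4) If $\g^{-1}$ were a return, then (1) for $\g$ and for $\g^{-1}$ would put $\g p$ in both $U^+$ and $U^-$. These sets are disjoint.
\end{proof}

\section{Counting by mixing}\label{s:mix}

\begin{proposition}\label{p:mix}
$N(T)\sim e^{\pm12h\e}\,\kappa\,e^{hT}/h$.
\end{proposition}

\begin{proof}
Let $R$ be the set of returns with $d_\g>L$. It contains all but finitely many returns. Put
\[C_\g(t)=\int_{SX}f(v)\,f(\g^{-1}\phi^tv)\,dm(v),\qquad K_\g=\int_0^\infty e^{ht}C_\g(t)\,dt.\]
If $t\ge0$ and $C_\g(t)\ne0$, then $\g$ is a return and $|t-d_\g|\le2\e$.

\smallskip
\emph{Step 1: the sum of the $K_\g$.} For large $t$ only elements of $R$ contribute, so by mixing
\[\sum_{\g\in R}C_\g(t)=\sum_{\g\in\Gamma}C_\g(t)=\int_{SM}F\cdot(F\circ\phi^t)\,d\lm\longrightarrow\kappa^2.\]
By Lemma \ref{l:closing}(3), if $\g\in R$, $t\ge0$ and $C_\g(t)\ne0$, then $\big|t-|\g|\big|\le4\e$. Hence the sum of $K_\g$ over $\g\in R$ with $|\g|\le T$ lies between the integrals of $e^{ht}\sum_{\g\in R}C_\g(t)$ over $[0,T-4\e]$ and over $[0,T+4\e]$. Therefore
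\begin{equation}\label{e:sum}
\sum_{\g\in R,\ |\g|\le T}K_\g\sim e^{\pm4h\e}\,\kappa^2\,\frac{e^{hT}}h.
\end{equation}

\smallskip
\emph{Step 2: a single $K_\g$.} Let $\g\in R$. Since $\g^{-1}$ is not a return, $C_\g(t)=C_{\g^{-1}}(-t)=0$ for $t\le0$. So we may integrate over all $t\in\RR$. Applying \eqref{e:key} once for the variable $t$, and once more in Theorem \ref{t:knieper}(2), we get
\begin{align*}
\int_0^\infty C_\g(t)\,dt&=\int f(v)\,a_-(\g^{-1}v^-)\,a_+(\g^{-1}v^+)\,dm(v)\\
&=e^{\pm2h\e}\int a_-(\xi)\,a_-(\g^{-1}\xi)\,d\mu(\xi)\int a_+(\eta)\,a_+(\g^{-1}\eta)\,d\mu(\eta).
\end{align*}
By Theorem \ref{t:knieper}(1), the last integral equals
\[\int a_+(\g\eta)\,a_+(\eta)\,e^{-hb_\eta(\g^{-1}p,\,p)}\,d\mu(\eta).\]
For $z\in U^+\cap X$ the segment $[\g^{-1}p,z]$ meets $B(p,\e)$, so
\[d_\g-2\e\le d(\g^{-1}p,z)-d(p,z)\le d_\g.\]
Letting $z$ run along the ray from $p$ to $\eta\in\supp a_+$ gives $|b_\eta(\g^{-1}p,p)-d_\g|\le2\e$. Also $e^{ht}=e^{\pm2h\e}e^{hd_\g}$ wherever $C_\g(t)\ne0$. The factors $e^{hd_\g}$ cancel, and
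\[K_\g=e^{\pm6h\e}\int a_-(\g^{-1}\xi)\,a_-(\xi)\,d\mu(\xi)\int a_+(\g\eta)\,a_+(\eta)\,d\mu(\eta).\]
By Lemma \ref{l:closing}(2), for $\xi\in U^-$ and $\eta\in U^+$ the points $\g^{-1}\xi$ and $\g^-$ lie in $\Sh(\g^{-1}p)$, and the points $\g\eta$ and $\g^+$ lie in $\Sh(\g p)$. These shadows shrink by Lemma \ref{l:shadow}, and $a_\pm$ are uniformly continuous. Together with \eqref{e:kappa} this gives
\begin{equation}\label{e:term}
K_\g=e^{\pm8h\e}\,\kappa\,\big(A(\g)+\theta_\g\big),\qquad\text{where }\theta_\g\to0\text{ as }d_\g\to\infty.
\end{equation}

\smallskip
\emph{Step 3: the errors $\theta_\g$.} Steps 1 and 2 hold for any choice of $a_\pm$. Apply them to functions $\tilde a_\pm$ that are supported in $U^\pm$ and equal to $1$ near $\supp a_\pm$, and mark the resulting objects with a tilde. By Lemma \ref{l:shadow} and Lemma \ref{l:closing}(1),(2), all but finitely many $\g\in R$ have $\tilde A(\g)=1$. By \eqref{e:term}, all but finitely many of these lie in $\tilde R$ and have $\tilde K_\g\ge e^{-8h\e}\tilde\kappa/2$. Then \eqref{e:sum} for $\tilde K_\g$ shows that
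\[\#\{\g\in R:|\g|\le T\}=O(e^{hT}).\]
Hence the sum of $|\theta_\g|$ over this set is $o(e^{hT})$. All but finitely many elements of positive weight lie in $R$, so the proposition follows from \eqref{e:sum} and \eqref{e:term}.
\end{proof}

\section{Integrating along closed geodesics}\label{s:unfold}

Call $\g$ and its class \emph{primitive} if $\g$ is not of the form $\sigma^k$ with $\sigma\in\Gamma$ and $k\ge2$.

\begin{lemma}\label{l:unfold}
For every closed geodesic $c$ in the class $[\g]$,
\[\sum_{\g'\in[\g]}A(\g')\le\int F\,d\Leb_c,\]
with equality if $\g$ is primitive.
\end{lemma}

\begin{proof}
Lift $c$ to an axis of $\g$, with initial vector $v$. For $g\in\Gamma$ the geodesic $c_{gv}$ is an axis of $g\g g^{-1}$. Grouping the elements of $\Gamma$ into cosets of $\langle\g\rangle$ and using \eqref{e:key}, we find
\begin{align*}
\int F\,d\Leb_c&=\sum_{g\in\Gamma}\int_0^{|\g|}f(\phi^sgv)\,ds\\
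&=\sum_{g\in\Gamma/\langle\g\rangle}\int_\RR f(\phi^sgv)\,ds=\sum_{g\in\Gamma/\langle\g\rangle}A(g\g g^{-1}).
\end{align*}
Each element of $[\g]$ occurs $[Z:\langle\g\rangle]$ times in the last sum, where $Z$ is the centralizer of $\g$. This gives the inequality.

If some term is nonzero, then $c_v$ is regular by \eqref{e:through}, so it is the only axis of $\g$ by (G3). Hence $Z$ acts on $c_v$ by translations. The action is free and discrete, so $Z$ is infinite cyclic. If $\g$ is primitive, it follows that $Z=\langle\g\rangle$.
\end{proof}

\section{Typical closed geodesics and the end of the proof}\label{s:end}

\begin{lemma}\label{l:bad}
Let $G\in C(SM)$ and $\delta\in(0,1)$. Call a class in $P(T)$ \emph{bad} if at least one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item its length is at most $(1-\delta)T$;
\item it is not primitive;
\item it contains a closed geodesic on which the mean of $G$ differs from $\int G\,d\lm$ by at least $\delta$.
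\end{enumerate}
Then the number of bad classes is $O(e^{h'T})$ for some $h'<h$.
\end{lemma}

\begin{proof}
Let $Q$ be any set of classes, with a closed geodesic chosen in each. Suppose that
\[\lambda(Q):=\limsup_{t\to\infty}\frac1t\log\#(Q\cap P(t))\]
is positive, and put $\rho=\inj(M)/3$. Cutting $(0,\infty)$ into intervals of length $\rho$, we find $t_k\to\infty$ such that the set $E_k$ of initial vectors of the chosen geodesics with length in $(t_k-\rho,t_k]$ satisfies $t_k^{-1}\log\#E_k\to\lambda(Q)$.

The set $E_k$ is $(t_k,\rho)$-separated. Indeed, suppose that two such geodesics $c_1,c_2$, of lengths $\ell_1,\ell_2$, stay within $\rho$ of each other on $[0,t_k]$. Then $d(c_1(s\ell_1),c_2(s\ell_2))\le2\rho<\inj(M)$ for all $s\in[0,1]$, so they are freely homotopic.

Lemma \ref{l:mis} now gives an invariant probability measure $\nu$ of entropy at least $\lambda(Q)$. Since the lengths differ from $t_k$ by at most $\rho$, the measure $\nu$ is a weak$^*$ limit of averages of the normalized length measures on the chosen geodesics.

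Taking all classes for $Q$, we get $\#P(t)\le e^{(h+o(1))t}$. This bounds the number of classes of type (a). A class of type (b) has the form $[\sigma^k]$ with $[\sigma]\in P(T/2)$ and $k\le T/\inj(M)$, so there are at most $e^{(h/2+o(1))T}$ of them.

Next let $Q$ consist of the classes containing a closed geodesic on which the mean of $G$ is at least $\int G\,d\lm+\delta$, and choose such a geodesic in each. If $\lambda(Q)>0$, then $\int G\,d\nu\ge\int G\,d\lm+\delta$. So $\nu\ne\lm$, and the entropy of $\nu$ is less than $h$ by uniqueness. Thus $\lambda(Q)<h$ in either case. The same argument for $-G$ completes the bound for type (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
Apply Lemma \ref{l:bad} with $G=F$ and $0<\delta<\min\{1,\kappa\}$. By Lemma \ref{l:unfold}, a class in $P(T)$ that is not bad contributes between $(1-\delta)(\kappa-\delta)T$ and $(\kappa+\delta)T$ to $N(T)$. A bad class contributes between $0$ and $T\max F$. Hence
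\[(1-\delta)(\kappa-\delta)\,T\,\#P(T)-o(e^{hT})\le N(T)\le(\kappa+\delta)\,T\,\#P(T)+o(e^{hT}).\]
Compare this with Proposition \ref{p:mix} and let $\delta\to0$. The factor $\kappa$ cancels, and we obtain
\[\#P(T)\sim e^{\pm12h\e}\,\frac{e^{hT}}{hT}.\]
Since $\e\in(0,1)$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
By Theorem \ref{t:A}, $\#C(t)\sim(1-e^{-hr})e^{ht}/(ht)$. Let $G\in C(SM)$ and $\delta\in(0,1)$. By Lemma \ref{l:bad}, the mean of $G$ is within $\delta$ of $\int G\,d\lm$ on all but $o(\#C(t))$ of the geodesics in $C(t)$. Their lengths are $t+O(1)$, and $\delta$ is arbitrary, so the measures converge to $\lm$.
\end{proof}

\end{document}
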